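\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\fA{\mathfrak{A}}
\def\sD{\mathsf{D}}
\def\add{\operatorname{add}}
\def\H{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\rad{\operatorname{rad}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Fountains and cohomology]
{Fountains and cohomology in the cluster category of infinite Dynkin
type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

This paper gives a short proof of the classification of cluster
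tilting subcategories in the cluster category $\sD$ of type
$A_{\infty}$.  The classification is due to Holm and J\o rgensen
\cite{HJ}.  We will read it off from a single exact sequence.

The objects of $\sD$ are the Differential Graded (DG) modules with
finite dimensional cohomology over $k[T]$, where $k$ is any field and
$T$ has cohomological degree $-1$.  The indecomposable objects are
indexed by arcs $(m,n)$ joining non-neighbouring integers, and a
maximal set of non-intersecting arcs is called a triangulation of the
$\infty$-gon.  We prove the following three results of \cite{HJ}, of
which the second is the central one.

{\bf Theorem A. }
{\em
Taking indecomposable objects identifies the maximal $1$-orthogonal
subcategories of $\sD$ with the triangulations of the $\infty$-gon.
}

{\bf Theorem B. }
{\em
Under this identification, the functorially finite subcategories are
given precisely by the triangulations which are locally finite or have
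a fountain.
}

{\bf Theorem C. }
{\em
The cluster tilting subcategories equip $\sD$ with a cluster
structure.
}

The idea behind Theorem B is as follows.  Suppose that an arc $a$ has
one end at $f$.  If its other end is far enough away, whether to the
left or to the right, then
\[
  \sD(a,x) \cong \H^f(x),
\]
compatibly with morphisms in the variable $x$.  So the infinitely many
conditions which a fountain at $f$ imposes on a precover
$y \rightarrow x$ amount, with finitely many exceptions, to a single
one: $\H^f(y) \rightarrow \H^f(x)$ must be surjective.  The arcs going
left from $f$ are the modules generated in degree $f$, and this
surjectivity can be achieved for every $x$ exactly when infinitely
many of them are available.

The relation to earlier work is the following.

(1) The proof of Theorem B in \cite{HJ} determines two regions of
non-zero morphisms in the Auslander-Reiten (AR) quiver, establishes
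factorisation rules for `forward' and `backward' morphisms with the
help of Serre duality, and then analyses the possible positions of the
summands of a precover.  It also uses a lemma from \cite{KZ}.  Ng
\cite[sec.\ 2]{Ng} extended the argument to a criterion for an
arbitrary subcategory to be precovering.  The generalisations in
\cite{CSP} and \cite{GHJ} likewise start from factorisation rules for
morphisms between indecomposable objects.

(2) We follow Ng in treating arbitrary subcategories, and Theorem
\ref{thm:Ng} below is Ng's criterion.  The new contribution is its
proof by Lemmas \ref{lem:long} and \ref{lem:left}.  This needs no
factorisation rules, no Serre duality, no AR quiver, and not even the
dimensions of the morphism spaces between arcs.  Our exact sequence
occurs in the proof of \cite[prop.\ 2.2]{HJ}, where it serves to
compute some of these dimensions.  What we exploit is its naturality.

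(3) Limits of arcs in a fountain were studied by Fisher \cite{Fisher},
and August, Cheung, Faber, Gratz, and Schroll \cite{ACFGS} interpret
the shifts of the free module as arcs to infinity.  Lemma
\ref{lem:long} is in the same spirit.  The appendix of \cite{ACFGS}
recovers the classification, for $k = \mathbb{C}$, by computing with
graded Cohen-Macaulay modules.

(4) Theorem C is deduced in \cite{HJ} from a general theorem on
$2$-Calabi-Yau categories in \cite{BIRS}.  We verify the axioms
directly; see \cite{GHJ} for another direct proof.  The combinatorics
of flips is the classical one of \cite{CCS} and \cite{FZ2}, and
cohomology was used to find middle terms of extensions in
\cite[sec.\ 3]{CSP}.

No result from these papers is assumed.  Theorems A and B use only the
formalism of derived categories and the graded Jordan normal form.
Theorem C also uses triangulations of finite polygons and the usual
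description of irreducible morphisms by almost split morphisms.

Section \ref{sec:D} sets up the exact sequence, and Section
\ref{sec:precovers} applies it to precovers.  Theorems A and B follow
in Section \ref{sec:cluster_tilting}.  Section \ref{sec:cluster},
which is not needed for them, contains the proof of Theorem C.

\begin{Notation}
We write $\sD(x,y)$ for morphism spaces and $\Sigma$ for the
suspension.  Subcategories are full and closed under isomorphisms,
finite direct sums, and direct summands.

A morphism $\varphi \colon y \rightarrow x$ with $y \in \cA$ is an
{\em $\cA$-precover} if $\sD(a,\varphi)$ is surjective for each
$a \in \cA$.  It is a {\em cover} if, moreover, each endomorphism
$\varepsilon$ of $y$ with $\varphi\varepsilon = \varphi$ is invertible.
If all objects have $\cA$-precovers then $\cA$ is {\em precovering}.
The dual notions are {\em preenvelope}, {\em envelope}, and {\em
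preenveloping}.  {\em Functorially finite} means precovering and
preenveloping.
\end{Notation}

\section{Objects and morphisms of the category $\sD$}
\label{sec:D}

This section derives the exact sequence and uses it to recover the arc
model of $\sD$.

\begin{Setup}
Let $k$ be a field and let $R = k[T]$ be the DG algebra with zero
differential and $T$ in cohomological degree $-1$, that is,
homological degree $1$.  All degrees below are cohomological.  A DG
$R$-module is thus a complex of vector spaces with an operator $T$ of
degree $-1$ which anticommutes with the differential.

Inside the derived category $\sD(R)$, let $\sD$ consist of the objects
$x$ with $\dim_k \H^*(x) < \infty$.  The free module
$P_i = \Sigma^{-i}R$ has its generator in degree $i$, and
$\Hom_{\sD(R)}(P_i,-) = \H^i$.
\end{Setup}

\begin{Definition}
An {\em arc} is a pair of integers $(m,n)$ with $m \leq n-2$; its {\em
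ends} are $m$ and $n$.  Arcs $(m,n)$ and $(p,q)$ {\em intersect} when
$m < p < n < q$ or $p < m < q < n$.

We identify the arc $(m,n)$ with the object $P_n/T^{n-m-1}P_n$ of
$\sD$.  This module has zero differential and looks as follows, with
degrees written underneath.
\[
  \underset{m+2}{k}
  \xleftarrow{\;T\;} \underset{m+3}{k}
  \xleftarrow{\;T\;} \cdots
  \xleftarrow{\;T\;} \underset{n}{k}
\]
These are the coordinates of \cite[rmk.\ 1.4]{HJ}.  Note that
$\Sigma(m,n) \cong (m-1,n-1)$.  The pair $(m,m+1)$ will stand for the
zero object.
\end{Definition}

\begin{Proposition}
For each arc $(m,n)$ there is an exact sequence, natural in
$x \in \sD$,
\begin{equation}
\label{equ:main}
  \H^{n-1}(x) \rightarrow \H^m(x) \rightarrow \sD\big((m,n),x\big)
  \rightarrow \H^n(x) \rightarrow \H^{m+1}(x).
\end{equation}
The two outer maps are multiplication by $\pm T^{n-m-1}$, and the map
to $\H^n(x)$ is evaluation at the generator of $(m,n)$.
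\end{Proposition}

\begin{proof}
The submodule $T^{n-m-1}P_n$ is free on a generator of degree $m+1$.
Hence there is a distinguished triangle which, continued by one step,
reads
\[
  P_{m+1} \rightarrow P_n \rightarrow (m,n) \rightarrow P_m
  \rightarrow P_{n-1}.
\]
Apply $\Hom_{\sD(R)}(-,x)$.
\end{proof}

The next lemma is known from \cite[sec.\ 8]{J}; see also \cite{KYZ}.

\begin{Lemma}
\label{lem:objects}
Each $x \in \sD$ is a finite direct sum of arcs, and these are uniquely
determined by the graded $R$-module $\H^*(x)$.  The morphism spaces of
$\sD$ are finite dimensional.
\end{Lemma}

\begin{proof}
By the graded Jordan normal form, $\H^*(x)$ is a finite direct sum of
graded modules $(m,n)$, unique up to order.  The generator of such a
summand is killed by $T^{n-m-1}$, so by \eqref{equ:main} it is the
value of a morphism $(m,n) \rightarrow x$.  The sum of these morphisms
induces an isomorphism on cohomology, so it is an isomorphism.  The
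last claim now follows from \eqref{equ:main}.
\end{proof}

\begin{Remark}
By Lemma \ref{lem:objects}, the arcs are the indecomposable objects of
$\sD$, and $\fA \mapsto \add \fA$ is a bijection from sets of arcs to
subcategories.  From now on, $\fA$ is a set of arcs and
$\cA = \add \fA$.
\end{Remark}

\begin{Lemma}
\label{lem:Ext}
If $a$ and $b$ are arcs, then $\sD(a,\Sigma b)$ is $k$ when they
intersect and $0$ when they do not.  In particular, $\sD(a,a) = k$.
\end{Lemma}

\begin{proof}
Let $a = (m,n)$ and $b = (p,q)$, and put $x = \Sigma b$ in
\eqref{equ:main}.  Then $\H^i(x)$ is $k$ for $p < i < q$ and zero
otherwise, and the powers of $T$ give isomorphisms between the non-zero
groups.  So the first map has cokernel $k$ if $p < m < q < n$, and is
surjective otherwise.  The last map has kernel $k$ if $m < p < n < q$,
and is injective otherwise.  These two cases exclude each other, which
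proves the first claim.  For the second, take $b = (m+1,n+1)$.
\end{proof}

\section{Precovering subcategories of $\sD$}
\label{sec:precovers}

This section is the core of the paper.  The arcs of $\fA$ are allowed
to intersect.

\begin{Definition}
An integer $f$ is a {\em left-fountain} of $\fA$ if $(m,f) \in \fA$ for
infinitely many $m$, a {\em right-fountain} if $(f,n) \in \fA$ for
infinitely many $n$, and a {\em fountain} if it is both.  The set $\fA$
is {\em locally finite} if it has no left-fountains and no
right-fountains.
\end{Definition}

\begin{Lemma}
\label{lem:long}
Let $\varphi \colon y \rightarrow x$ be a morphism in $\sD$ and $f$ an
integer.  For all but finitely many arcs $a$ ending in $f$, the linear
map $\sD(a,\varphi)$ is isomorphic to $\H^f(\varphi)$.
\end{Lemma}

\begin{proof}
If $a = (f,n)$ with $n \gg 0$, then $\H^{n-1}$ and $\H^n$ vanish on $x$
and $y$.  If $a = (m,f)$ with $m \ll 0$, then $\H^m$ and $\H^{m+1}$
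vanish on $x$ and $y$.  In both cases the natural sequence
\eqref{equ:main} reduces, on $x$ and $y$, to an isomorphism between
$\sD(a,-)$ and $\H^f$.
\end{proof}

\begin{Lemma}
\label{lem:left}
The following are equivalent for an integer $f$.
\begin{enumerate}

  \item[(i)] $f$ is a left-fountain of $\fA$.

\smallskip

  \item[(ii)] For each $x \in \sD$ there is a morphism
  $\varphi \colon y \rightarrow x$ with $y \in \cA$ and $\H^f(\varphi)$
  surjective.

\end{enumerate}
\end{Lemma}

\begin{proof}
(i) $\Rightarrow$ (ii).  Choose $(m,f) \in \fA$ with
$\H^{m+1}(x) = 0$.  By \eqref{equ:main}, each element of $\H^f(x)$ is
the value of a morphism $(m,f) \rightarrow x$ at the generator.  Take
the sum of such morphisms over a basis of $\H^f(x)$.

(ii) $\Rightarrow$ (i).  Let $m \leq f-2$ and take $x = (m,f)$.  Some
component $(p,q) \rightarrow x$ of $\varphi$, with $(p,q) \in \fA$, is
non-zero on $\H^f$.  Since $\H^f(x) = k$ generates $\H^*(x)$, this
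component induces a surjection of cyclic graded modules
$(p,q) \rightarrow (m,f)$.  It must send a generator to a generator, so
$q = f$, and comparing dimensions gives $p \leq m$.  As $m$ was
arbitrary, $f$ is a left-fountain.
\end{proof}

\begin{Theorem}
[Ng]
\label{thm:Ng}
\hfill
\begin{enumerate}

  \item[(i)] $\cA$ is precovering if and only if all right-fountains of
  $\fA$ are left-fountains.

\smallskip

  \item[(ii)] $\cA$ is preenveloping if and only if all left-fountains
  of $\fA$ are right-fountains.

\end{enumerate}
\end{Theorem}

\begin{proof}
(i).  Suppose that $\cA$ is precovering and $f$ is a right-fountain.
If $\varphi \colon y \rightarrow x$ is any precover, then
$\sD(a,\varphi)$ is surjective for infinitely many arcs $a$ ending in
$f$, so $\H^f(\varphi)$ is surjective by Lemma \ref{lem:long}.  Hence
$f$ is a left-fountain by Lemma \ref{lem:left}.

Conversely, suppose that all right-fountains are left-fountains.  Given
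$x$, consider the finite set $F = \{\, f \,|\, \H^f(x) \neq 0 \,\}$.
Lemma \ref{lem:left} and a direct sum give
$\varphi \colon y \rightarrow x$ with $y \in \cA$ such that
$\H^f(\varphi)$ is surjective for each left-fountain $f \in F$.

Then $\sD(a,\varphi)$ is surjective for all but finitely many
$a \in \fA$.  Indeed, if $a$ has no end in $F$, then $\sD(a,x) = 0$ by
\eqref{equ:main}.  If $f \in F$ is a left-fountain, then Lemma
\ref{lem:long} deals with all but finitely many arcs ending in $f$.  If
$f \in F$ is not a left-fountain, then only finitely many arcs of $\fA$
end in $f$.  For each of the finitely many exceptional $a$, adjoin a
basis of $\sD(a,x)$ to $\varphi$ as further components.  The result is
a precover.

(ii).  For a DG module $M$, put $(M^{\vee})^i = \Hom_k(M^{-i},k)$ and
transpose both the differential and $T$.  This preserves
quasi-isomorphisms, and $M \rightarrow M^{\vee\vee}$ is a
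quasi-isomorphism for $M \in \sD$, so we get a duality of $\sD$.  It
sends $(m,n)$ to $(-n-2,-m-2)$.  Hence it exchanges left-fountains with
right-fountains, as well as precovers with preenvelopes, and (ii)
follows from (i).
\end{proof}

\section{Cluster tilting subcategories of $\sD$}
\label{sec:cluster_tilting}

Theorems A and B are Theorems \ref{thm:A} and \ref{thm:B} of this
section.

\begin{Definition}
The subcategory $\cA$ is {\em maximal $1$-orthogonal} if
\[
  \cA = \{\, x \,|\, \sD(\cA,\Sigma x) = 0 \,\}
      = \{\, x \,|\, \sD(x,\Sigma \cA) = 0 \,\},
\]
and {\em cluster tilting} if it is also functorially finite.  A {\em
triangulation} of the $\infty$-gon is a maximal set of pairwise
non-intersecting arcs.
\end{Definition}

\begin{Theorem}
\label{thm:A}
$\cA$ is maximal $1$-orthogonal if and only if $\fA$ is a
triangulation.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:Ext}, both orthogonal subcategories in the definition
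are $\add \fA'$, where $\fA'$ is the set of arcs which intersect no
member of $\fA$.  The inclusion $\fA \subseteq \fA'$ says that $\fA$ is
non-intersecting, and then $\fA = \fA'$ says that it is maximal.
\end{proof}

\begin{Theorem}
\label{thm:B}
Let $\fA$ be a triangulation, or any set of non-intersecting arcs.
Then $\cA$ is functorially finite if and only if $\fA$ is locally
finite or has a fountain.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:Ng}, functorial finiteness means that the set of
left-fountains equals the set of right-fountains.  The two sets are
equal and empty exactly when $\fA$ is locally finite.  If they are
equal and non-empty, then $\fA$ has a fountain.

Conversely, let $f$ be a fountain and let $g \neq f$.  Some
$(m,n) \in \fA$ ending in $f$ has $m < g < n$.  An arc of $\fA$ ending
in $g$ does not intersect $(m,n)$, so its other end lies in $[m,n]$.
There are only finitely many such arcs, so both sets are $\{ f \}$.
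\end{proof}

\section{The cluster structure of $\sD$}
\label{sec:cluster}

This section finds the exchange triangles and obtains Theorem C from
them as Theorem \ref{thm:C}.

\begin{Definition}
\label{def:cluster}
We call $\fA$ a {\em cluster} if $\cA$ is cluster tilting.  The AR
quiver of $\cA$ has vertex set $\fA$ and
$\dim_k \rad_{\cA}(c,a)/\rad_{\cA}^2(c,a)$ arrows from $c$ to $a$.
Following \cite{BIRS} and \cite[sec.\ 5]{HJ}, the clusters form a {\em
cluster structure} if the following hold for each cluster $\fA$ and
each $a \in \fA$.  We put $\cB = \add(\fA \setminus \{ a \})$.
\begin{enumerate}

  \item[(i)] There is exactly one arc $a^* \neq a$ such that
  $\fA^* = (\fA \setminus \{ a \}) \cup \{ a^* \}$ is a cluster.

\smallskip

  \item[(ii)] There are distinguished triangles
  $a^* \rightarrow b \rightarrow a$ and
  $a \rightarrow b' \rightarrow a^*$, each consisting of a
  $\cB$-envelope followed by a $\cB$-cover.

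\smallskip

  \item[(iii)] Neither loops nor $2$-cycles occur in the AR quiver of
  $\cA$.

\smallskip

  \item[(iv)] Fomin-Zelevinsky mutation at $a$ turns this quiver into
  the AR quiver of $\add \fA^*$.

\end{enumerate}
An {\em edge} of $\fA$ is an arc of $\fA$ or a pair $(m,m+1)$.  A {\em
face} is a triple $i < j < l$ for which $(i,j)$, $(j,l)$, and $(i,l)$
are edges.
\end{Definition}

\begin{Lemma}
\label{lem:quadrangle}
An arc $a$ of a cluster $\fA$ is an edge of exactly two faces.  They
form a quadrangle which has $a$ as a diagonal.
\end{Lemma}

\begin{proof}
Let $a = (m,n)$.  We first find $(u,v) \in \fA \setminus \{ a \}$ with
$u \leq m < n \leq v$.  If there is a fountain, then it is not strictly
between $m$ and $n$, so a long arc ending in it will do.  Otherwise
$\fA$ is locally finite by Theorem \ref{thm:B}, and there is a largest
$t$ such that $(n,t)$ is an edge.  If $(m,t) \in \fA$ then we are done.
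If not, $(m,t)$ intersects some $(u,v) \in \fA$.  The case
$m < u < t < v$ is impossible: For $u < n$ the arc $(u,v)$ would
intersect $a$, for $u > n$ it would intersect $(n,t)$, and $u = n$
contradicts the choice of $t$.  Hence $u < m < v < t$, and $v \geq n$
because $(u,v)$ does not intersect $a$.

An edge with one end strictly between $u$ and $v$ has both ends in
$[u,v]$.  So $\fA$ restricts to a triangulation of the finite polygon
with vertices $u, \ldots, v$, which has $a$ as a diagonal and contains
each face with edge $a$.  For finite polygons the claim is elementary.
\end{proof}

\begin{Lemma}
\label{lem:triangles}
For $p < q < r < s$ there are distinguished triangles
\begin{align*}
  & (p,r) \rightarrow (p,s) \oplus (q,r) \rightarrow (q,s)
    \rightarrow \Sigma(p,r), \\
  & (q,s) \rightarrow (p,q) \oplus (r,s) \rightarrow (p,r)
    \rightarrow \Sigma(q,s).
\end{align*}
\end{Lemma}

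\begin{proof}
The inclusions $(p,r) \subset (p,s)$ and $(q,r) \subset (q,s)$ and the
surjections $(p,r) \rightarrow (q,r)$ and $(p,s) \rightarrow (q,s)$
give, with one sign, a short exact sequence of DG modules.  It induces
the first triangle.

For the second, map $(p,r)$ to $\Sigma(q,s) \cong (q-1,s-1)$ by sending
the generator to a non-zero element of degree $r$.  The kernel is
$(p,q)$ and the cokernel is $\Sigma(r,s)$.  Complete the map to a
triangle $(q,s) \rightarrow b \rightarrow (p,r) \rightarrow
\Sigma(q,s)$.  The long exact cohomology sequence gives a short exact
sequence of graded modules
$0 \rightarrow (r,s) \rightarrow \H^*(b) \rightarrow (p,q)
\rightarrow 0$.  It is split by the submodule $\H^{\leq q}(b)$, so
$b \cong (p,q) \oplus (r,s)$ by Lemma \ref{lem:objects}.
\end{proof}

\begin{Theorem}
\label{thm:C}
Conditions {\rm (i)--(iv)} of Definition \ref{def:cluster} hold in
$\sD$.
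\end{Theorem}

\begin{proof}
Let $p < q < r < s$ be the vertices of the quadrangle in Lemma
\ref{lem:quadrangle}.  Its diagonals are $(p,r)$ and $(q,s)$.  One of
them is $a$; call the other $a^*$.

(i).  An arc which intersects a diagonal but no side of a quadrangle is
the other diagonal.  Hence $a^*$ intersects no member of
$\fA \setminus \{ a \}$, and it is the only arc outside $\fA$ with this
property.  So $\fA$ and $\fA^*$ are the only triangulations containing
$\fA \setminus \{ a \}$.  They have the same left- and right-fountains,
so $\fA^*$ is a cluster by Theorems \ref{thm:A} and \ref{thm:B}.

(ii).  Each triangle of Lemma \ref{lem:triangles} has the form
$u \stackrel{\alpha}{\rightarrow} b \stackrel{\beta}{\rightarrow} v
\rightarrow \Sigma u$ with $\{ u,v \} = \{ a,a^* \}$ and $b \in \cB$.
Lemma \ref{lem:Ext} gives $\sD(\cB,\Sigma u) = 0 = \sD(v,\Sigma\cB)$,
so $\beta$ is a precover and $\alpha$ is a preenvelope.  If
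$\beta\varepsilon = \beta$, then $1 - \varepsilon = \alpha\gamma$ for
some $\gamma \colon b \rightarrow u$.  The element
$\gamma\alpha \in \sD(u,u) = k$ is zero since $u$ is not a summand of
$b$.  Hence $(1-\varepsilon)^2 = 0$ and $\varepsilon$ is invertible.  So
$\beta$ is a cover, and dually $\alpha$ is an envelope.

(iii).  Since $\sD(a,a) = k$, there is no loop at $a$, and the
$\cB$-cover $b \rightarrow a$ is minimal right almost split in $\cA$.
The arrows ending in $a$ therefore correspond to the indecomposable
summands of $b$.  These are listed in Lemma \ref{lem:triangles}, which
shows that the AR quiver is obtained by drawing the cycle
\[
  (i,j) \rightarrow (i,l) \rightarrow (j,l) \rightarrow (i,j)
\]
for each face $i < j < l$, and deleting the vertices of the form
$(m,m+1)$.  Two distinct arcs share at most one face, so there are no
$2$-cycles.

(iv).  Mutation is an involution, so we may assume $a = (p,r)$.  Write
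$b_1 = (p,q)$, $b_2 = (q,r)$, $b_3 = (r,s)$, $b_4 = (p,s)$.  The faces
of $\fA$ and $\fA^*$ agree except inside the quadrangle, where they
contribute the following cycles.
\begin{align*}
  \fA: \quad
  & b_1 \rightarrow a \rightarrow b_2 \rightarrow b_1,
  && b_3 \rightarrow a \rightarrow b_4 \rightarrow b_3, \\
  \fA^*: \quad
  & b_4 \rightarrow a^* \rightarrow b_1 \rightarrow b_4,
  && b_2 \rightarrow a^* \rightarrow b_3 \rightarrow b_2.
\end{align*}
Mutation at $a$ adds an arrow from each of $b_1$, $b_3$ to each of
$b_2$, $b_4$, reverses the arrows at $a$, and cancels $2$-cycles.  The
new arrows $b_1 \rightarrow b_2$ and $b_3 \rightarrow b_4$ cancel
against old ones, which turns the first line into the second.  By (iii)
for $\fA^*$, there is nothing further to cancel.  Deleting those $b_i$
which are zero commutes with mutation at $a$, so (iv) follows.
\end{proof}

\begin{thebibliography}{19}

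\bibitem{ACFGS}  J.\ August, M.-W.\ Cheung, E.\ Faber, S.\ Gratz, and
S.\ Schroll, {\it Cluster structures for the $A_{\infty}$ singularity},
J.\ London Math.\ Soc.\ (2023).  {\tt arXiv:2205.15344}.

\bibitem{BIRS}  A.\ B.\ Buan, O.\ Iyama, I.\ Reiten, and J.\ Scott,
{\it Cluster structures for $2$-Calabi-Yau categories and unipotent
groups}, Compositio Math.\ {\bf 145} (2009), 1035--1079.

\bibitem{CCS}  P.\ Caldero, F.\ Chapoton, and R.\ Schiffler,
{\it Quivers with relations arising from clusters ($A_n$ case)},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 358} (2006), 1347--1364.

\bibitem{CSP}  R.\ Coelho Sim\~{o}es and D.\ Pauksztello, {\it Torsion
pairs in a triangulated category generated by a spherical object},
J.\ Algebra {\bf 448} (2016), 1--47.  {\tt arXiv:1404.4623}.

\bibitem{Fisher}  T.\ A.\ Fisher, {\it On the enlargement by Pr\"{u}fer
objects of the cluster category of type $A_{\infty}$},
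{\tt arXiv:1411.4856}.

\bibitem{FZ2}  S.\ Fomin and A.\ Zelevinsky, {\it Cluster algebras II:
Finite type classification}, Invent.\ Math.\ {\bf 154} (2003),
63--121.

\bibitem{GHJ}  S.\ Gratz, T.\ Holm, and P.\ J\o rgensen, {\it Cluster
tilting subcategories and torsion pairs in Igusa--Todorov cluster
categories of Dynkin type $A_{\infty}$}, Math.\ Z.\ {\bf 292} (2019),
33--56.  {\tt arXiv:1711.07528}.

\bibitem{HJ}  T.\ Holm and P.\ J\o rgensen, {\it On a triangulated
category which behaves like a cluster category of infinite Dynkin type,
and the relation to triangulations of the infinity-gon},
{\tt arXiv:0902.4125}.  Published under a shorter title in Math.\ Z.\
{\bf 270} (2012), 277--295.

\bibitem{J}  P.\ J\o rgensen, {\it Auslander-Reiten theory over
topological spaces}, Comment.\ Math.\ Helv.\ {\bf 79} (2004),
160--182.

\bibitem{KYZ}  B.\ Keller, D.\ Yang, and G.\ Zhou, {\it The Hall algebra
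of a spherical object}, {\tt arXiv:0810.5546}.

\bibitem{KZ}  S.\ K\"onig and B.\ Zhu, {\it From triangulated categories
to abelian categories --- cluster tilting in a general framework},
Math.\ Z.\ {\bf 258} (2008), 143--160.

\bibitem{Ng}  P.\ Ng, {\it A characterization of torsion theories in the
cluster category of Dynkin type $A_{\infty}$}, preprint (2010).
{\tt arXiv:1005.4364}.

\end{thebibliography}

\end{document}
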